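\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Cm}{\mathcal{C}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pf}{(\!(t^{1/p^{\infty}})\!)}

\title{A short proof of the perfectoid Ax-Kochen theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kartas's theorem that the untilts of $\F_p\pf$ containing a suitable finite totally ramified extension of $\Q_p$ are $C_2(d)$. The proof quotes no result from the model theory of perfectoid or tame fields, and it also gives his theorem on rationally connected varieties.
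\end{abstract}

\maketitle

\section{Introduction}
Let $i,d\in\N$. A field is $C_i(d)$ if, for $1\le e\le d$, all its forms of degree $e$ in more than $e^i$ variables are isotropic. It is $C_i$ if this holds for all $d$. Being $C_i(d)$ is expressed by a single $\forall\exists$-sentence about rings.

\subsection*{Ax-Kochen theorems}
The field $\F_p(\!(t)\!)$ is $C_2$ by Lang \cite{Lang}, while $\Q_2$ is not, by Terjanian \cite{Ter}. In bounded degree, the difference disappears for large $p$:
\begin{Theorem}[Ax-Kochen \cite{AK}]
For fixed $d$, only finitely many of the fields $\Q_p$ fail to be $C_2(d)$.
\end{Theorem}
Kartas \cite{Ka25} found an analogue in which $p$ stays fixed and the ramification grows. His proof combines Lang's transition theorem with four substantial results:
\begin{enumerate}[label=(\alph*)]
\item The tilt of a perfectoid field embeds elementarily in the residue field of a tame valuation on an ultrapower (Theorem 6.2.3 \cite{JK}).
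\item $\F_p(t)^{h,\mathrm{perf}}\preceq\F_p\pf$ (Corollary 5.2.2 \cite{JK}).
\item The Ax-Kochen/Ershov principle for tame fields (Theorem 7.1 \cite{Kuh}), which rests on Kuhlmann's generalized stability and henselian rationality theorems.
\item Maximal totally ramified extensions of $\Q_p$ are $C_1$ (Corollary 1.1.3 \cite{Ka24}), which rests on (c) and on a theorem of Esnault.
\end{enumerate}
The later transfer principles of Gambardella-Kartas \cite{GK}, in equal characteristic, also depend on (c).

We use none of (a)--(d) as an input. The elementary embeddings in (a) and (b) turn out to be unnecessary. The case of (c) that we need comes down to lifting one point on a nodal curve, and (d) then follows quickly from Esnault's theorem \cite{Es07}. Two deep inputs remain, namely that theorem and stable reduction of curves. Both already underlie the original proof, the second through the alterations used by Esnault.

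\subsection*{Main results}
An \emph{untilt} of $F$ is a perfectoid field whose tilt is isomorphic to $F$. Inclusions of $p$-adic fields in untilts are understood to respect the valuations. We reprove the two main theorems of \cite{Ka25}, the first in the precise form of Theorem 4.4 there.

\begin{thm}[Kartas]\label{mainC2}
Fix a maximal totally ramified extension $E_\infty/\Q_p$ and $d\in\N$. There is a field $E\subseteq E_\infty$, finite over $\Q_p$, such that all untilts of $\F_p\pf$ containing $E$ are $C_2(d)$.
\end{thm}

\begin{thm}[Kartas]\label{mainC1}
Fix $d\in\N$. There is a field $E$, finite over $\Q_p^{ur}$, such that all untilts of $\overline{\F}_p\pf$ containing $E$ are geometrically $C_1$ up to dimension $d$.
\end{thm}

To treat them together, let $E_0$ be $\Q_p$ or $\Q_p^{ur}$, let $\kappa$ be its residue field, and let $E_\infty$ be a maximal algebraic extension of $E_0$ with residue field $\kappa$. In the second case $E_\infty=\overline{\Q}_p$. Both theorems come from the following principle, which is implicit in \cite{Ka25}.

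\begin{thm}\label{transfer}
Let $\varphi$ be a $\forall\exists$-sentence about rings which is true in all finite extensions of $E_\infty(t)$. There is a field $E\subseteq E_\infty$, finite over $E_0$, such that $\varphi$ is true in all untilts of $\kappa\pf$ containing $E$.
\end{thm}

\subsection*{Leitfaden}
Suppose that Theorem \ref{transfer} fails. Taking an ultraproduct of counterexamples along an ultrafilter $U$, we get a field $K\supseteq E_\infty$ in which $\varphi$ is false.

\subsubsection*{Step 1: A common quotient ring}
The ring $R=\kappa[t^{1/p^\infty}]/(t)$ is a quotient of the valuation ring of each untilt. It is also a quotient of a rank two valuation ring of $P=E_\infty(t^{1/p^\infty})$. So we have surjections
\[
\Oo_K\longrightarrow R^U\longleftarrow\Oo_{P^U}.
\]
Hence $K$ and the ultrapower $P^U$ carry valuations with the \emph{same} residue field $k=\operatorname{Frac}((R^U)_{\mathrm{red}})$. We never need to determine the theory of $k$, and this is why (a) and (b) drop out.

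\subsubsection*{Step 2: Removing ramification}
A short estimate shows that all finite extensions of $K$ are unramified for the new valuation. Some algebraic extension $M$ of $P^U$ has the same property and still has residue field $k$. The sentence $\varphi$ is true in $M$ because it is $\forall\exists$.

\subsubsection*{Step 3: Lifting points on curves}
Over a field without ramified extensions, stable reduction requires no base change. Hensel's lemma on the stable model then extends embeddings by one transcendence degree, with no distinction between immediate and other extensions. A back-and-forth gives $K\equiv M$, a contradiction.

\medskip
The idea of coarsening an ultrapower, so that a truncated valuation ring controls the theory, is due to Jahnke-Kartas \cite{JK}. The use of $E_\infty(t)$ is due to Kartas \cite{Ka25}. It is known that stable reduction is closely tied to Kuhlmann's two theorems, see Temkin \cite{Tem} and Ducros-Loeser \cite{DL}. What we add is the direct comparison with $P^U$ and the short route from stable reduction to elementary equivalence.

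\subsection*{Organization of the paper}
Theorem \ref{transfer} is proved in \S\ref{model}. We deduce Theorem \ref{mainC1} in \S\ref{C1} and Theorem \ref{mainC2} in \S\ref{C2}. The last section does not use \S\ref{C1}.

\section{Elementary equivalence of valued fields}\label{model}
We use basic valuation theory as in \cite{EP}. Apart from tilts and residue fields, our valued fields have characteristic $0$ and residue characteristic $p$. The residue fields of $K,L,M$ are $k,l,m$, a bar over an element denotes its residue, and $G_K$ is the absolute Galois group of $K$.

\subsection{Ramification-closed fields}
\begin{definition}
A valued field $K$ is \emph{ramification-closed} if it is henselian and the surjection $G_K\to G_k$ is injective, i.e., all finite extensions of $K$ are unramified.
\end{definition}
Such a field has perfect residue field and divisible value group. (These are the tame fields with divisible value group.) The condition passes to algebraic extensions and to unions of chains. It is first-order: for henselian $K$, it says that each finite extension is generated by a root of a monic polynomial over $\Oo_K$ with unit discriminant. The next lemma is standard, cf.\ \cite{KPR} and Lemma 3.7 \cite{Kuh}.

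\begin{lem}\label{hull}
\begin{enumerate}[label=(\roman*)]
\item Every valued field $K$ has a ramification-closed algebraic extension with residue field $k^{\mathrm{perf}}$. In particular, $E_\infty$ is ramification-closed.
\item If $L$ is ramification-closed and $K\subseteq L$ is relatively algebraically closed with $k=l$, then $K$ is ramification-closed.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $L/K$ be maximal among algebraic valued extensions with $l/k$ purely inseparable. Then $L$ is henselian. Its value group is divisible: if $vc$ is not divisible by a prime $q$, then adjoining $c^{1/q}$ does not change $l$. So the kernel of $G_L\to G_l$ is a pro-$p$ group. Since $\operatorname{cd}_pG_l\le1$, this map has a continuous section (I, \S3.4 and II, \S2.2 \cite{Ser}). The fixed field of the image has purely inseparable residue extension, so it equals $L$. Thus $G_L\cong G_l$.

(ii) The field $K$ is henselian and $G_L\to G_K$ is surjective. The composite $G_L\to G_K\to G_k$ is injective, hence so is $G_K\to G_k$.
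\end{proof}

\subsection{Lifting points on curves}
We use the stable reduction theorem \cite{DM} in its version for maps to projective space. It is the valuative criterion for the stack of stable maps, which is proper over $\Z$. See also \cite{Tem} for a treatment over arbitrary valuation rings.

\begin{fact}[Theorem 2.8 \cite{AO}]\label{stable}
Let $C$ be a smooth projective geometrically connected curve over a valued field $K$ and let $h\colon C\to\Pp^r_K$ be non-constant. After a finite extension of $K$, the map $h$ extends to a stable map $\Cm\to\Pp^r_{\Oo_K}$, uniquely up to unique isomorphism. In particular, $\Cm$ is proper, flat and finitely presented over $\Oo_K$, and its fibers have at worst nodes.
\end{fact}

\begin{fact}[Exp.\ XV, 1.3.2 \cite{SGA}]\label{node}
If $K$ is henselian and $z\in\Cm(k)$ is a node, then the henselization of $\Cm$ at $z$ is $\Oo_K$-isomorphic to that of the curve $Q(s_1,s_2)=b$ at the origin of its special fiber. Here $b\in\mm_K$ and $Q$ is a quadratic form over $\Oo_K$ with unit discriminant.
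\end{fact}

\begin{lem}\label{curve}
Let $K\subseteq L$ be ramification-closed with $\operatorname{tr.deg}(L/K)\le1$, and let $M$ be a henselian $|L|^+$-saturated valued extension of $K$. Then every $k$-embedding $\iota\colon l\to m$ is induced by a $K$-embedding of valued fields $L\to M$.
\end{lem}
\begin{proof}
The algebraic closure of $K$ in $L$ is unramified over $K$, and its residue field is the algebraic closure of $k$ in $l$. By Hensel's lemma it embeds in $M$ compatibly with $\iota$. We may thus assume that $K$ is algebraically closed in $L$, that $k$ is algebraically closed in $l$, and that $L\ne K$.

Let $a_1,\dots,a_r\in\Oo_L\setminus\{0\}$ with $a_1\notin K$. By saturation, it suffices to find a $K$-homomorphism $K[a_1,\dots,a_r]\to M$ sending each $a_i$ to a non-zero element of $\Oo_M$ with residue $\iota(\overline{a}_i)$. Let $C$ be the smooth projective curve with function field $K(a_1,\dots,a_r)$ and let $h=(1:a_1:\dots:a_r)$. By Fact \ref{stable}, $h$ has a stable model over a finite Galois extension $K'$, and uniqueness provides a descent datum. As $\Oo_{K'}$ is finite \'etale over $\Oo_K$, the model descends to $h\colon\Cm\to\Pp^r_{\Oo_K}$.

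The generic point of $C$ gives $\xi\in C(L)=\Cm(\Oo_L)$. Let $z\in\Cm(l)$ be its reduction. We claim that $\iota(z)$ has infinitely many lifts $y\in\Cm(\Oo_M)$. This will finish the proof: each $h(y)$ reduces to $(1:\iota(\overline{a}_1):\dots:\iota(\overline{a}_r))$, so we can evaluate at any $y$ which avoids the finitely many zeros of the $a_i$.

If $z$ is a smooth point, the claim is Hensel's lemma. Otherwise $z$ is a node, and it is $k$-rational because $k$ is algebraically closed in $l$. By Fact \ref{node}, the lifts of $z$ to a henselian extension of $K$ correspond to the solutions of $Q(s)=b$ with coordinates in the maximal ideal. We have $b\ne0$ since $C$ is smooth. By divisibility of the value group, write $b=c^2u$ with $c\in\mm_K$ and $u\in\Oo_K^\times$.

The conic $Q=u$ is smooth over $\Oo_K$, and it has an $l$-point. Indeed, if $\overline Q$ is isotropic over $l$, then it represents every element of $l$. If not, then the solution $s$ given by $\xi$ satisfies
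\[
2\min(vs_1,vs_2)=vQ(s)=2vc,
\]
and we can reduce $s/c$. By Hensel's lemma, the conic has infinitely many $\Oo_M$-points. Multiplying them by $c$ gives the required lifts.
\end{proof}

The following is the special case of Kuhlmann's theorem that we need.

\begin{prop}\label{ake}
Let $L$ and $M$ be valued extensions of $K_0$, all three being ramification-closed. If there is a $k_0$-isomorphism $\iota\colon l\to m$, then $L$ and $M$ are elementarily equivalent over $K_0$.
\end{prop}
\begin{proof}
We may replace the structure $(L,M,\iota)$ by a $|K_0|^+$-saturated elementary extension. Call a set \emph{small} if its cardinality is at most $|K_0|$. Let $\mathcal I$ be the set of valued $K_0$-isomorphisms, compatible with $\iota$, between small ramification-closed subfields of $L$ and $M$ containing $K_0$. It contains $\mathrm{id}_{K_0}$ and is closed under unions of small chains. We show that $\mathcal I$ is a back-and-forth system. Let $\theta\in\mathcal I$ have domain $K$. By symmetry, it suffices to prove the last of the following statements.

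\smallskip
(1) \emph{$\theta$ extends in $\mathcal I$ to any ramification-closed subfield of $L$ of transcendence degree at most $1$ over $K$.} This is Lemma \ref{curve}.

\smallskip
(2) \emph{For small $S\subseteq l$, $\theta$ extends in $\mathcal I$ to a field whose residue field contains $S$.} By taking unions, we may assume $S=\{\alpha\}$. Take an unramified or Gauss extension of $K$ with residue field $k(\alpha)$ and enlarge it by Lemma \ref{hull}(i). Lemma \ref{curve} embeds the resulting field in $L$ over $K$, inducing the inclusion $k(\alpha)^{\mathrm{perf}}\subseteq l$. Apply (1) to the image.

\smallskip
(3) \emph{For $a\in L$, $\theta$ extends in $\mathcal I$ to a field containing $a$.} Use L\"owenheim-Skolem and (2) alternately. This gives small elementary subfields $N_1\subseteq N_2\subseteq\cdots$ of $L$ and successive extensions of $\theta$ to fields $K=K_1\subseteq K_2\subseteq\cdots$, such that $K_n(a)\subseteq N_n$ and the residue field of $K_{n+1}$ contains that of $N_n$. The unions $K_\omega\subseteq N_\omega$ have the same residue field. By Lemma \ref{hull}(ii), the algebraic closure of $K_\omega(a)$ in $N_\omega$ is ramification-closed. Apply (1) over $K_\omega$.
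\end{proof}

\subsection{Ultraproducts of perfectoid fields}
Recall that Frobenius is surjective on $\Oo_K/p$ when $K$ is perfectoid. We need two further basic properties.

\begin{fact}[Lemma 3.4 and Theorem 3.7 \cite{Sch}]\label{perf}
Let $K$ be a perfectoid field.
\begin{enumerate}[label=(\roman*)]
\item If $\varpi\in K^\flat$ and $0<v(\varpi^\sharp)\le vp$, then the multiplicative map $\sharp\colon K^\flat\to K$ induces a ring isomorphism $\Oo_{K^\flat}/\varpi\cong\Oo_K/\varpi^\sharp$.
\item Finite extensions of $K$ are perfectoid.
\end{enumerate}
\end{fact}

The following familiar estimate plays the role of the small discriminants in \cite{JK,GK}.

\begin{lem}\label{estimate}
Let $L/K$ be a finite Galois extension of a perfectoid field and let $1\ne\sigma\in\operatorname{Gal}(L/K)$. Then $\delta=\inf_{x\in\Oo_L}v(\sigma x-x)$ is zero.
\end{lem}
\begin{proof}
Each $x\in\Oo_L$ has the form $y^p+pz$ with $y,z\in\Oo_L$. Writing $\sigma y=y+\varepsilon$, we get $\sigma x-x\in\varepsilon^p+p\varepsilon\Oo_L+p(\sigma z-z)$. Hence $\delta\ge\min(p\delta,\delta+vp)$. Since $0\le\delta<\infty$, this forces $\delta=0$.
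\end{proof}

Given a valued field $K$ and $\tau\in\mm_K$ dividing $p$, let $K_\tau$ be the field $K$ with the valuation ring obtained by localizing $\Oo_K$ at the prime ideal $\sqrt{\tau\Oo_K}$. Its residue field is $\operatorname{Frac}((\Oo_K/\tau)_{\mathrm{red}})$, and it is henselian if $K$ is. As $p$ stays in the maximal ideal, this coarsening does not change the $p$-adic valuation on any subfield algebraic over $\Q_p$.

Since $\Q_p$ has countably many finite extensions, $E_\infty$ is the union of a chain $(E_j)_{j\in\N}$ of finite extensions of $E_0$. Put $P=E_\infty(t^{1/p^\infty})$ and fix a non-principal ultrafilter $U$ on $\N$.

\begin{prop}\label{compare}
For each $j$, let $K_j$ be an untilt of $\kappa\pf$ containing $E_j$. Then the field $K=\prod_jK_j/U$ is elementarily equivalent to an algebraic extension of $P^U$.
\end{prop}
\begin{proof}
Let $R=\kappa[t^{1/p^\infty}]/(t)$. Put $\tau_j=(t^{1/p^r})^\sharp\in K_j$, where $r=r(j)$ is so large that $\tau_j$ divides $p$. By Fact \ref{perf}(i) and a rescaling of exponents, $\Oo_{K_j}/\tau_j\cong R$. After applying an automorphism of $\kappa$ to the coefficients, this isomorphism is linear over $\kappa=\Oo_{E_0}/p$.

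The Gauss valuation on $P$ has residue field $\kappa(t^{1/p^\infty})$. Compose it with the $t$-adic valuation of that field. For the composite valuation, $t$ divides $p$ and $\Oo_P/t\cong R$. So, with $\tau=(\tau_j)_j$,
\[
\Oo_K/\tau\cong R^U\cong\Oo_{P^U}/t.
\]
Thus $K_\tau$ and $(P^U)_t$ are valued extensions of $E_\infty$ with $\kappa$-isomorphic residue fields.

We check that the henselian field $K_\tau$ is ramification-closed. Let $L/K$ be finite Galois and $1\ne\sigma\in\operatorname{Gal}(L/K)$. Then $L=\prod_jL_j/U$ and $\sigma=(\sigma_j)_j$, with $L_j/K_j$ finite Galois and $\sigma_j\ne1$ for almost all $j$. By Lemma \ref{estimate}, there are $x_j\in\Oo_{L_j}$ with
\[
j\cdot v(\sigma_jx_j-x_j)<v\tau_j.
\]
For $x=(x_j)_j$ we get $\sigma x-x\notin\sqrt{\tau\Oo_L}$. So $\sigma$ acts non-trivially on the residue field of $L_\tau$, as required.

In particular, the common residue field is perfect. By Lemma \ref{hull}(i), it is also the residue field of a ramification-closed algebraic extension $M$ of $(P^U)_t$. Proposition \ref{ake}, with $K_0=E_\infty$, gives $K_\tau\equiv M$.
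\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
A $\forall\exists$-sentence is preserved by directed unions, so $\varphi$ is true in the finite extensions of $P$. By {\L}o\'s's theorem it is true in the finite extensions of $P^U$, and hence in all algebraic extensions of $P^U$. If no $E_j$ works, choose untilts $K_j\supseteq E_j$ in which $\varphi$ is false. Their ultraproduct contradicts Proposition \ref{compare}.
\end{proof}

\begin{rem}\label{hens}
The rings $\Oo_L/p$, for $L/K_j$ finite, are unchanged by completion. The proof therefore also covers henselian fields containing $E$ whose completion is an untilt of $\kappa\pf$. An example is $E(\pi^{1/p^\infty})$, where $\pi$ is a uniformizer of $E$.
\end{rem}

\section{Geometric $C_1$ transfer}\label{C1}
To apply Theorem \ref{transfer} to rationally connected varieties, we need a suitable sentence. We construct it as in \S3.1 \cite{Ka25}, and claim no simplification of this step.

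\subsection{Rationally connected varieties}
\begin{definition}
A field of characteristic $0$ is \emph{geometrically $C_1$ up to dimension $d$} if all smooth projective rationally connected varieties of dimension at most $d$ over it have rational points.
\end{definition}

\begin{fact}[Theorem 1.3 \cite{Pie}]\label{fano}
It suffices for this that all terminal Fano varieties of dimension at most $d$ over the field have rational points.
\end{fact}

These Fano varieties $X$ are rationally connected \cite{Zha}. By Birkar's boundedness theorem (Theorem 1.1 \cite{Bir}, cf.\ Proposition 3.4 \cite{Pie}), over $\mathbb C$ a fixed multiple of $-K_X$ embeds each $X$ in a fixed $\Pp^N$, with Hilbert polynomial in a fixed finite set. This assertion is insensitive to field extensions, so it holds with the same data over all fields of characteristic $0$.

Let $H$ be the corresponding Hilbert scheme, of finite type over $\Q$. The locus $Z\subseteq H$ with rationally connected fibers is constructible (Proposition 2.6(a) \cite{dFF}, applied over $\overline\Q$). So there is a $\forall\exists$-sentence $\varphi_d$ saying that the fiber above each rational point of $Z$ has a rational point. By Fact \ref{fano}, a field of characteristic $0$ satisfying $\varphi_d$ is geometrically $C_1$ up to dimension $d$.

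\subsection{Transfer to untilts}
\begin{fact}[Theorem 1.1 \cite{GHS}]\label{ghs}
Over a finite extension of $\mathbb C(t)$, all smooth projective rationally connected varieties have rational points.
\end{fact}

\begin{proof}[Proof of Theorem \ref{mainC1}]
By resolution of singularities, Fact \ref{ghs} also holds without smoothness. As $\overline\Q_p\cong\mathbb C$, the sentence $\varphi_d$ is true in all finite extensions of $\overline\Q_p(t)$. Apply Theorem \ref{transfer} with $E_0=\Q_p^{ur}$.
\end{proof}

\section{$C_2$ transfer}\label{C2}
From now on $E_0=\Q_p$. We show that $E_\infty$ is $C_1$ and deduce Theorem \ref{mainC2}.

\subsection{Maximal totally ramified extensions}
\begin{fact}[Corollary 1.2 \cite{Es07}]\label{esnault}
Let $E/\Q_p$ be finite and let $\Xx$ be a flat projective $\Oo_E$-scheme with smooth rationally connected generic fiber. Then $\Xx$ has a point over the residue field of $E$.
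\end{fact}
Esnault assumes only that the $\ell$-adic cohomology of the generic fiber has coniveau at least $1$ in positive degrees. This holds for rationally connected varieties by decomposition of the diagonal, see \cite{Es03}.

The next result is due to Kartas \cite{Ka24}. We follow his strategy, with Proposition \ref{ake} in place of Kuhlmann's theory.

\begin{prop}\label{Einfty}
The field $E_\infty$ is $C_1$.
\end{prop}
\begin{proof}
Let $f\in\Oo_{E_\infty}[X_0,\dots,X_n]$ be a form of degree $e$, where $2\le e\le n$. It suffices to find a non-trivial zero in some valued extension $L$ of $E_\infty$ with residue field $\F_p$. Indeed, we may take $L$ ramification-closed by Lemma \ref{hull}(i), and then $E_\infty\preceq L$ by Proposition \ref{ake} with $K_0=M=E_\infty$.

Suppose first that the hypersurface $X=\{f=0\}$ is smooth. It is Fano, hence rationally connected (V.2.13 \cite{Kol}). The form $f$ has a non-trivial zero in $L=E_\infty(X)$. We look for a valuation on $L$, extending that of $E_\infty$, for which every $g\in L$ has residue in $\F_p\cup\{\infty\}$. The valuation rings of $L$ extending $\Oo_{E_\infty}$ form a closed subset of the compact space $\{0,1\}^L$. The condition on $g$ says that $g^p-g$ is not a unit, so it is closed. It is therefore enough to treat a finite set $S\subseteq L$.

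Choose $E\subseteq E_\infty$, finite over $\Q_p$, over which $X$ and $S$ are defined. By resolution of singularities, there is a smooth projective $X'\subseteq\Pp^N_E$, birational to $X$ over $E$, on which each $g\in S$ is a morphism to $\Pp^1$. Let $\Xx$ be the closure of $X'$ in $\Pp^N\times(\Pp^1)^S$ over $\Oo_E$. Fact \ref{esnault} gives $z\in\Xx(\F_p)$. Any valuation ring of $L$ dominating $\Oo_{\Xx,z}$ extends $\Oo_{E_\infty}$ and gives each $g\in S$ the residue $g(z)\in\Pp^1(\F_p)$. This settles the smooth case.

For general $f$, choose forms $f_j\equiv f\pmod{p^j}$ over $\Oo_{E_\infty}$ which define smooth hypersurfaces. Each has a zero $x_j\in\Oo_{E_\infty}^{n+1}$ with a unit coordinate. Then $(x_j)_j$ is a non-trivial zero of $f$ in
\[
\Oo_{E_\infty}^U\Big/\bigcap_{r\ge1}p^r\Oo_{E_\infty}^U .
\]
This is a valuation ring extending $\Oo_{E_\infty}$ with residue field $\F_p$, and we take $L$ to be its fraction field.
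\end{proof}

\subsection{Transfer to untilts}
\begin{fact}[Lang-Nagata \cite{Lang,Nag}]\label{lang}
An extension of transcendence degree $1$ of a $C_1$ field is $C_2$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{mainC2}]
By Proposition \ref{Einfty} and Fact \ref{lang}, all finite extensions of $E_\infty(t)$ are $C_2$. Apply Theorem \ref{transfer} to the sentence expressing $C_2(d)$.
\end{proof}

\begin{rem}
\begin{enumerate}[label=(\roman*)]
\item Any proof of Theorem \ref{mainC2} yields a case of Fact \ref{esnault}. Indeed, untilts of $\F_p\pf$ containing $E$ exist by Remark \ref{hens} and have residue field $\F_p$. So the theorem gives an $\F_p$-point on every projective $\Z_p$-model of a hypersurface of degree $d$ in $\Pp^n$ with $d^2\le n$.
\item Like the original proof, ours gives no explicit $E$. It leaves open whether one can take $E=\Q_p$.
\end{enumerate}
\end{rem}

\end{document}
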